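\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\sG}{\mathscr{G}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Uniform ergodicity of stochastic Burgers equations]
{A short proof of uniform exponential ergodicity for Burgers equations with
$\alpha$-stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
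We give a short proof of the theorem of Dong, Xu and Zhang that the periodic
Burgers equation forced by an $\alpha/2$-subordinated cylindrical Brownian
motion is well posed, strong Feller and exponentially ergodic. The proof uses
one jump of the subordinator and the Cole--Hopf transformation. It works for all
$\alpha\in(0,2)$, and the convergence it gives is uniform in the initial value.
\end{abstract}

\maketitle

\section{Introduction}

The randomly forced Burgers equation on the torus
$\mT=\mathbb{R}/(2\pi\mathbb{Z})$,
\begin{equation}\label{Burgers}
\partial_tu_t=u_t''-u_tu_t'+\dot Y_t,
\end{equation}
is a standard test case in the ergodic theory of stochastic fluid models. For
Brownian forcing, see \cite{BCJ,DDT} for well-posedness and \cite{GM} for
exponential ergodicity. Square integrable L\'evy forcing is treated in \cite{DX}.

Dong, Xu and Zhang \cite[Theorem 4.2]{DXZ} studied a heavy-tailed force, built
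from a cylindrical Brownian motion and an $\alpha/2$-stable time change. For
$\alpha\in(1,2)$ they proved that \eqref{Burgers} defines a strong Feller
process whose law converges in total variation, with an error at most
$C\e^{-\gamma_*t}(1+\|u_0\|_{L^2})$. Dong, Wang and Xu \cite{DWX} later obtained
irreducibility, moderate deviations and convergence in a weighted norm. In
\cite{DXZ} the strong Feller property is reached through a cut-off of the
nonlinearity, a mollified Galerkin approximation and the derivative formula of
\cite{Zh}. The convergence comes from Harris' theorem, with a Lyapunov estimate
adapted from \cite{DXZ0}.

We prove the full theorem without these tools. The argument rests on two
observations.

First, once the subordinator is fixed, each of its jumps adds an independent
Gaussian vector to the solution. Two solutions with nearby initial values differ,
at the time of a jump, by a small element of the Cameron--Martin space of this
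vector. Hence their laws are close in total variation from that time on.

Second, after the stochastic convolution is subtracted, the Cole--Hopf
transformation \cite{Co,Ho} turns \eqref{Burgers} into a linear equation with
locally bounded coefficients, which is solved by an explicit series. One estimate
for this series gives global existence and the smoothing needed above. It also
shows that a long period of weak noise brings \emph{all} solutions close to zero,
however large they were at the start. Doeblin's condition then holds on the whole
space, and no moment of the solution has to be estimated. This is why the
restriction $\alpha>1$ and the factor $1+\|u_0\|_{L^2}$ disappear.

Both observations have precedents. Freezing the subordinator is the starting point
of \cite{Zh}. The closest work to our strong Feller argument is that of Wang and
Wang \cite{WW}, who shift one jump of the noise to prove this property for linear
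equations in Banach spaces. Couplings at jump times are used for nonlinear
equations in \cite{Xu,SXX}. The Cole--Hopf approach to ergodicity is due to Sinai
\cite{Si}, and is developed in \cite{Ro,GK}; in \cite{BCJ} the transformation is
used to construct solutions. For smoother forces, bounds independent of the
initial value are known from the Oleinik--Kruzhkov maximum principle
(cf.\ \cite{Bo,DS,YBD}). The pathwise formula for the stochastic convolution and
the use of a weak noise event are taken from \cite{DXZ}, and we prove what we need
about them. Our contribution is to combine these ideas into a direct proof.

Section 2 describes the noise and proves two elementary lemmas. Section 3 contains
the one-jump argument, for a general flow. The main result, Theorem \ref{Main}, is
stated and proved in Section 4. The appendix carries out the Cole--Hopf
computation. Throughout, $C$ is a constant that may vary from line to line, and
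$C_T$ is one that may also depend on $T$. For a signed measure $\nu$ we put
$\|\nu\|_\TV:=\sup_{|\Phi|\leq1}|\int\Phi\,\dif\nu|$, the supremum being over
Borel functions.

\section{Preliminaries}

For $s\geq0$, let $H^s$ be the real Sobolev space on $\mT$ with norm
$$
\|f\|_s^2:=2\pi\sum_{j\in\mathbb{Z}}(1+j^2)^s|\hat f(j)|^2,\qquad
\hat f(j):=\frac1{2\pi}\int_\mT f(x)\e^{-\mathrm{i}jx}\dif x.
$$
For $s>\frac12$ it is an algebra, continuously embedded in $C(\mT)$. Let
$\mH^s\subset H^s$ consist of the functions with mean zero, let $\mH:=\mH^0$, and
let $Af:=-f''$. Fourier series show that for $0<t\leq T$ and $r\geq s$,
\begin{equation}\label{Heat}
\|\e^{-tA}f\|_r\leq C_Tt^{-\frac{r-s}2}\|f\|_s,\qquad
\|\e^{-tA}f\|_1\leq C_Tt^{-\frac34}\|f\|_{L^1}.
\end{equation}
For the second bound, use $|\hat f(j)|\leq\|f\|_{L^1}$ and
$\sum_j(1+j^2)\e^{-2tj^2}\leq C_Tt^{-3/2}$.

Let $(e_k)_{k\geq1}$ be the orthonormal basis of $\mH$ formed by
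$\pi^{-1/2}\cos(jx)$ and $\pi^{-1/2}\sin(jx)$, $j\geq1$, in order of increasing
frequency. Define $Q_\beta e_k:=\beta_ke_k$. As in \cite{DXZ}, we assume
throughout that for some $\delta>0$ and $\frac32<\theta'\leq\theta<2$,
\begin{equation}\label{Beta}
\delta k^{-\theta}\leq|\beta_k|\leq\delta^{-1}k^{-\theta'},\qquad k\geq1.
\end{equation}
Let $W_t=\sum_kW^k_te_k$ be a cylindrical Brownian motion on $\mH$. For
$\alpha\in(0,2)$, let $S$ be an independent subordinator with
$\mE\e^{-\lambda S_t}=\e^{-t\lambda^{\alpha/2}}$. Its L\'evy measure
$c_\alpha s^{-1-\alpha/2}\dif s$ is infinite, so almost surely $S$ has a jump in
every interval $(0,t)$. Put
$$
L_t:=W_{S_t},\qquad X_t:=Q_\beta W_t,\qquad Y_t:=Q_\beta L_t=X_{S_t}.
$$

Fix $\gamma\in(1,\theta'-\frac12)$. Since $\sum_kk^{2\gamma}\beta_k^2<\infty$, the
process $X$ is a Brownian motion with continuous paths in $\mH^\gamma$. Thus $Y$
is a L\'evy process with paths in the space $\mD$ of c\`adl\`ag functions
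$y:[0,\infty)\to\mH^\gamma$ with $y_0=0$. We give $\mD$ the $\sigma$-field
generated by the coordinates, and write $y^s:=y_{s+\cdot}-y_s$.

Integrating by parts in each coordinate, we see that the stochastic convolution
$\int_0^t\e^{-(t-s)A}Q_\beta\dif L_s$ equals $Z_t(Y)$, where
\begin{equation}\label{Z}
Z_t(y):=y_t-\int_0^tA\e^{-(t-s)A}y_s\,\dif s,\qquad y\in\mD.
\end{equation}
By \eqref{Heat}, $\|A\e^{-tA}f\|_1\leq C_Tt^{-(3-\gamma)/2}\|f\|_\gamma$, which is
integrable at $t=0$. This gives the first of the following relations, and
splitting the integral in \eqref{Z} gives the second:
\begin{equation}\label{Zprop}
\sup_{t\leq T}\|Z_t(y)\|_1\leq C_T\sup_{t\leq T}\|y_t\|_\gamma,\qquad
Z_{s+t}(y)=\e^{-tA}Z_s(y)+Z_t(y^s).
\end{equation}

\begin{lemma}\label{Small}
For all $T,\eps>0$ we have $\mP\big(\sup_{t\leq T}\|Z_t(Y)\|_1\leq\eps\big)>0$.
\end{lemma}

\begin{proof}
By continuity of $X$, there is $r>0$ for which the event
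$\{C_T\sup_{s\leq r}\|X_s\|_\gamma\leq\eps\}$ has positive probability. So does
the independent event $\{S_T\leq r\}$, since otherwise
$\e^{-T\lambda^{\alpha/2}}\leq\e^{-\lambda r}$ for all $\lambda>0$. Apply
\eqref{Zprop} on their intersection.
\end{proof}

\begin{lemma}\label{Shift}
Let $a>0$, and let $v_1,v_2\in\mH$ satisfy $v_1-v_2\in\mH^\theta$. For every Borel
function $G:\mH\to[-1,1]$,
$$
|\mE G(v_1+X_a)-\mE G(v_2+X_a)|\leq Ca^{-\frac12}\|v_1-v_2\|_\theta.
$$
\end{lemma}

\begin{proof}
By \eqref{Beta},
$b:=a^{-1/2}\|Q_\beta^{-1}(v_1-v_2)\|_0\leq Ca^{-1/2}\|v_1-v_2\|_\theta$. The
Cameron--Martin formula \cite[Chapter 2]{DZ} states that, when $b<\infty$, the law
of $v_1+X_a$ has density $\e^{bN-b^2/2}$ with respect to the law of $v_2+X_a$,
where $N$ is standard normal under the latter. If $p$ is the standard normal
density, the two laws are therefore at total variation distance
$\int_{\mathbb{R}}|p(x-b)-p(x)|\dif x\leq b\|p'\|_{L^1}\leq b$.
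\end{proof}

\section{Strong Feller property of flows driven by subordinated Brownian motions}

Consider measurable maps $U_t:\mH\times\mD\to\mH$, $t\geq0$, with
$U_0(\varphi,y)=\varphi$. We think of $U_t(\varphi,y)$ as the solution at time $t$
with initial value $\varphi$ and additive force $\dot y$. Assume that for all
$s,t>0$, $\varphi\in\mH$ and $y\in\mD$:
\begin{enumerate}
\item[(F1)] $U_{s+t}(\varphi,y)=U_t(U_s(\varphi,y),y^s)$;
\item[(F2)] $U_t(\varphi,y)-y_t$ depends on $y$ only through $(y_r)_{r<t}$;
\item[(F3)] $\|U_t(\varphi_n,y)-U_t(\varphi,y)\|_\theta\to0$ whenever
$\varphi_n\to\varphi$ in $\mH$.
\end{enumerate}
The path $Y^s$ has the law of $Y$ and is independent of $(Y_r)_{r\leq s}$. So (F1)
and (F2) make $U_t(\varphi,Y)$ a Markov process, with semigroup
$\cP_t\Phi(\varphi):=\mE\Phi(U_t(\varphi,Y))$.

\begin{theorem}\label{Feller}
Under {\rm(F1)--(F3)}, the map $\varphi\mapsto\cP_t(\varphi,\cdot)$ is continuous
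on $\mH$ in total variation for every $t>0$.
\end{theorem}

\begin{proof}
Let $\varphi_n\to\varphi$ in $\mH$, and let $\Phi_n:\mH\to[-1,1]$ be arbitrary
Borel functions. We must show that
$\cP_t\Phi_n(\varphi_n)-\cP_t\Phi_n(\varphi)\to0$. As $X$ and $S$ are independent,
this difference equals $\mE D_n(S)$, where
$$
D_n(\ell):=\mE\big[\Phi_n(U_t(\varphi_n,X\circ\ell))
-\Phi_n(U_t(\varphi,X\circ\ell))\big].
$$
Since $|D_n|\leq2$, it is enough to prove that $D_n(\ell)\to0$ for each fixed path
$\ell$ of $S$ that has a jump in $(0,t)$.

Choose $\tau\in(0,t)$ with $a:=\ell_\tau-\ell_{\tau-}>0$, and put $y:=X\circ\ell$.
The numbers $\tau$ and $a$ are deterministic. The jump
$$
\xi:=y_\tau-y_{\tau-}=X_{\ell_\tau}-X_{\ell_{\tau-}}
$$
has the law of $X_a$. It is independent of
$\sG:=\sigma\big((y_r)_{r<\tau},\,y^\tau\big)$, because $\sG$ involves only the
increments of $X$ on $[0,\ell_{\tau-}]$ and on $[\ell_\tau,\infty)$. By (F2), the
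vectors
$$
v_n:=U_\tau(\varphi_n,y)-\xi,\qquad v:=U_\tau(\varphi,y)-\xi
$$
are $\sG$-measurable. With $G_n:=\Phi_n(U_{t-\tau}(\cdot,y^\tau))$, property (F1)
gives $D_n(\ell)=\mE[G_n(v_n+\xi)-G_n(v+\xi)]$. We condition on $\sG$ and apply
Lemma \ref{Shift} to get
$$
|D_n(\ell)|\leq\mE\Big[2\wedge Ca^{-\frac12}
\|U_\tau(\varphi_n,y)-U_\tau(\varphi,y)\|_\theta\Big].
$$
This tends to zero by (F3) and dominated convergence.
\end{proof}

\section{Uniform exponential ergodicity of the stochastic Burgers equation}

We use the following classical criterion.

\begin{theorem}[Doeblin]\label{Doeblin}
Let $\cP_t$ be a Markov semigroup on $\mH$. Suppose that for some $t_0>0$ and
$q\in(0,1)$,
$$
\|\cP_{t_0}(\varphi_1,\cdot)-\cP_{t_0}(\varphi_2,\cdot)\|_\TV\leq2q,\qquad
\varphi_1,\varphi_2\in\mH.
$$
Then there is exactly one invariant probability measure $\mu$, and
$\|\cP_t(\varphi,\cdot)-\mu\|_\TV\leq2q^{\lfloor t/t_0\rfloor}$ for all $\varphi$
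and $t$.
\end{theorem}

\begin{proof}
A difference $\nu_1-\nu_2$ of probability measures can be written as
$\frac12\|\nu_1-\nu_2\|_\TV(\nu_+-\nu_-)$ with probability measures $\nu_\pm$.
Hence $\nu\mapsto\nu\cP_{t_0}$ is a $q$-contraction of the space of probability
measures, which is complete in total variation. Let $\mu$ be its unique fixed
point. Each $\mu\cP_t$ is also a fixed point, so $\mu$ is invariant. Iterating the
contraction gives the bound.
\end{proof}

Let $B(u):=\frac12(u^2)'$, which equals $uu'$ for $u\in\mH^1$. The equation
\begin{equation}\label{SBE}
\dif u_t=[-Au_t-B(u_t)]\dif t+Q_\beta\dif L_t,\qquad u_0=\varphi\in\mH,
\end{equation}
is understood, as in \cite{DXZ}, in the mild sense: with $y=Y$,
\begin{equation}\label{Mild}
u_t=\e^{-tA}\varphi-\int_0^t\e^{-(t-s)A}B(u_s)\,\dif s+Z_t(y).
\end{equation}
The integral converges whenever $u$ is measurable and locally bounded in $\mH$,
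since \eqref{Heat} gives
\begin{equation}\label{Bilinear}
\|\e^{-tA}(B(u)-B(v))\|_0\leq C_Tt^{-\frac34}\|u+v\|_0\|u-v\|_0,\qquad 0<t\leq T.
\end{equation}

We can now state the main result, which contains \cite[Theorem 4.2]{DXZ}.

\begin{theorem}\label{Main}
Let $\alpha\in(0,2)$ and assume \eqref{Beta}.
\begin{enumerate}[(i)]
\item For every $\varphi\in\mH$, equation \eqref{SBE} has a unique solution
$u(\varphi)$ such that
$$
u(\varphi)-Z(Y)\in C([0,\infty);\mH)\cap C((0,\infty);\mH^1).
$$
These solutions form a Markov process on $\mH$.
\item Its semigroup $\cP_t\Phi(\varphi):=\mE\Phi(u_t(\varphi))$ is strong Feller.
In fact, $\varphi\mapsto\cP_t(\varphi,\cdot)$ is continuous on $\mH$ in total
variation for every $t>0$.
\item The semigroup has a unique invariant probability measure $\mu$, and there
are $C,\gamma_*>0$ such that
$$
\sup_{\varphi\in\mH}\|\cP_t(\varphi,\cdot)-\mu\|_\TV\leq C\e^{-\gamma_*t},
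\qquad t\geq0.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
There are two steps.

(Step 1). We prove (i) and (ii). For $y\in\mD$, the path $z=Z(y)$ is locally
bounded in $\mH^1$ by \eqref{Zprop}. Let $w$ be the function given by Theorem
\ref{Det} below for this $z$, and put
$$
U_t(\varphi,y):=w_t(\varphi)+Z_t(y).
$$
By Theorem \ref{Det}(i), this is the only locally bounded solution of
\eqref{Mild}, and it has the regularity stated in (i).

By the identity in \eqref{Zprop}, $t\mapsto U_{s+t}(\varphi,y)$ solves
\eqref{Mild} with data $(U_s(\varphi,y),y^s)$, so uniqueness gives (F1). The
function $w_t$ is given explicitly by \eqref{Series} and \eqref{CH}, where $z$
enters only through time integrals over $(0,t)$. Together with \eqref{Z}, this
shows that $U_t$ is measurable and satisfies (F2). Property (F3) follows from
Theorem \ref{Det}(ii), as $Z_t(y)$ cancels in the difference. The Markov property
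and (ii) now follow from Section 3.

(Step 2). We prove (iii). By (ii), there is $\rho>0$ such that
\begin{equation}\label{Local}
\|\cP_1(v_1,\cdot)-\cP_1(v_2,\cdot)\|_\TV\leq1\quad\text{if}\quad
\|v_1\|_0,\|v_2\|_0\leq2\rho.
\end{equation}
For this $\rho$, take $T$ and $\eps\leq\rho$ from Theorem \ref{Det}(iii). The
event $E:=\{\sup_{t\leq T}\|Z_t(Y)\|_1\leq\eps\}$ has positive probability by Lemma
\ref{Small}. On $E$ we have $\|u_T(\varphi)\|_0\leq2\rho$ for every
$\varphi\in\mH$. Thus, for all $\varphi_1,\varphi_2\in\mH$ and $|\Phi|\leq1$,
\begin{align*}
|\cP_{T+1}\Phi(\varphi_1)-\cP_{T+1}\Phi(\varphi_2)|
&\leq\mE\big|\cP_1\Phi(u_T(\varphi_1))-\cP_1\Phi(u_T(\varphi_2))\big|\\
&\leq\mP(E)+2\mP(E^c)=2-\mP(E),
\end{align*}
where we used \eqref{Local} on $E$. Theorem \ref{Doeblin} applies with $t_0=T+1$
and $q=1-\mP(E)/2$.
\end{proof}

\begin{remark}\rm
We used only that $S$ jumps in every interval $(0,t)$ and that its Laplace
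exponent is $o(\lambda)$ as $\lambda\to\infty$. Theorem \ref{Main} therefore holds
for every subordinator with zero drift and infinite L\'evy measure. On the other
hand, Theorem \ref{Feller} is qualitative. It does not recover the gradient
estimate for bounded Lipschitz drifts in \cite[Theorem 3.1]{DXZ}, which is not
needed here.
\end{remark}

\section{Appendix: The deterministic Burgers equation}

Let $z:[0,\infty)\to\mH^1$ be measurable and locally bounded. For
$\varphi\in\mH$, consider
\begin{equation}\label{W}
w_t=\e^{-tA}\varphi-\int_0^t\e^{-(t-s)A}B(w_s+z_s)\,\dif s.
\end{equation}

\begin{theorem}\label{Det}
The following statements hold.
\begin{enumerate}[(i)]
\item Equation \eqref{W} has a unique measurable and locally bounded solution
$w(\varphi):[0,\infty)\to\mH$. It belongs to
$C([0,\infty);\mH)\cap C((0,\infty);\mH^1)$.
\item For each $t>0$, the map $\varphi\mapsto w_t(\varphi)$ is continuous from
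$\mH$ to $\mH^\theta$.
\item For each $\rho>0$ there are $T,\eps>0$, depending only on $\rho$, such that
$$
\sup_{t\leq T}\|z_t\|_1\leq\eps\quad\Longrightarrow\quad
\sup_{\varphi\in\mH}\|w_T(\varphi)\|_0\leq\rho.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an arbitrary $T>0$ and put $M:=\sup_{t\leq T}\|z_t\|_1$. We proceed in four
steps. In the first three, $C$ may depend on $T$ and $M$.

(Step 1). For $g\in H^1$ we solve the linear equation
\begin{equation}\label{Linear}
\partial_t\psi=\psi''+K_t\psi,\quad\psi_0=g,\qquad\text{where}\quad
K_tf:=-z_tf'+\tfrac14z_t^2f,
\end{equation}
by the usual series
\begin{equation}\label{Series}
\psi:=\sum_{n\geq0}\psi^{(n)},\qquad\psi^{(0)}_t:=\e^{-tA}g,\qquad
\psi^{(n+1)}_t:=\int_0^t\e^{-(t-s)A}K_s\psi^{(n)}_s\,\dif s.
\end{equation}
Let $r\in\{1,2\}$. Since $H^1$ is an algebra embedded in $L^\infty$, the norm of
$K_t:H^r\to H^{r-1}$ is at most an absolute constant times $M+M^2$. By
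\eqref{Heat}, with $\kappa:=C_T(M+M^2)$,
$$
\|\psi^{(n+1)}_t\|_r\leq\kappa\int_0^t(t-s)^{-\frac12}\|\psi^{(n)}_s\|_r\,\dif s.
$$
Suppose that $\|\e^{-tA}g\|_r\leq at^{-b}$ on $(0,T]$ for some $b\in[0,1)$.
Induction with the beta integral gives
$\|\psi^{(n)}_t\|_r\leq
at^{-b}(\kappa\sqrt{\pi t})^n\,\Gamma(1-b)/\Gamma(1-b+\frac n2)$. Hence
\begin{equation}\label{Key}
\sum_{n\geq1}\|\psi^{(n)}_t\|_r\leq\eta_b(T,M)\,at^{-b},\qquad
\eta_b(T,M):=\sum_{n\geq1}
\frac{\Gamma(1-b)(\kappa\sqrt{\pi T})^n}{\Gamma(1-b+\frac n2)}.
\end{equation}
The number $\eta_b(T,M)$ is always finite, and it tends to zero as $M\to0$ with
$T$ fixed.

By \eqref{Heat}, we may take $a=C_T\|g\|_1$ with $(r,b)=(1,0)$ or $(2,\frac12)$.
Each term of \eqref{Series} lies in $C([0,T];H^1)\cap C((0,T];H^2)$, because the
singularities in the integrals are integrable. The series converges uniformly in
$H^1$, and locally uniformly on $(0,T]$ in $H^2$. So $\psi$ lies in the same
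space, and
\begin{equation}\label{Duhamel}
\psi_t=\e^{-tA}g+\int_0^t\e^{-(t-s)A}K_s\psi_s\,\dif s,\qquad
\|\psi_t\|_2\leq Ct^{-\frac12}\|g\|_1.
\end{equation}
In particular $\psi''+K\psi\in L^1(0,T;L^2)$. Thus $\psi$ is absolutely continuous
in $L^2$ and satisfies \eqref{Linear} for almost every $t$. Since $\theta<2$, we
also obtain from \eqref{Heat} and \eqref{Duhamel} that
\begin{equation}\label{Smooth}
\|\psi_t\|_{1+\theta}\leq
C\Big(t^{-\frac\theta2}+\int_0^t(t-s)^{-\frac\theta2}s^{-\frac12}\dif s\Big)\|g\|_1
\leq Ct^{-\frac\theta2}\|g\|_1.
\end{equation}

(Step 2). We check by Stampacchia's truncation that $m:=\min g>0$ implies
$\psi\geq m$. Let $f:=(m-\psi)^+$. Then $f'\psi'=-(f')^2$, $f\psi'=-ff'$ and
$-f\psi=f(f-m)\leq f^2$. Multiplying \eqref{Linear} by $-f$ and integrating, we
find that for almost every $t$,
$$
\frac12\frac{\dif}{\dif t}\|f\|_0^2
\leq-\|f'\|_0^2+\|zf\|_0\|f'\|_0+\frac14\|zf\|_0^2
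\leq\frac12\|zf\|_0^2\leq C\|f\|_0^2.
$$
As $f$ vanishes at $t=0$, Gronwall's lemma gives $f\equiv0$.

(Step 3). We prove (i) and (ii). Given $\varphi\in\mH$, let
\begin{equation}\label{CH}
g(x):=c\exp\Big(-\frac12\int_0^x\varphi\Big),\qquad
w_t:=\Lambda(\psi_t),\qquad\Lambda(f):=-2f'/f,
\end{equation}
where $c>0$ is chosen so that $\hat g(0)=1$. The function $g$ is periodic because
$\varphi$ has mean zero, and $\varphi\mapsto g$ is continuous from $\mH$ to $H^1$.
By Step 2, $\psi$ is bounded away from zero. So $h:=-2\log\psi$ is well defined,
with $h'=w$ and $h_0'=\varphi$. The chain rule gives
$h''=-2\psi''/\psi+\frac12w^2$ and
$$
\partial_th=-2\frac{\psi''}\psi-zw-\frac12z^2=h''-\frac12(w+z)^2
\quad\text{in }L^1(0,T;L^2).
$$
Writing this in Duhamel form and differentiating in $x$, we get \eqref{W}.

On strictly positive functions, $f\mapsto1/f$ is continuous in $H^1$ and in $H^2$
by the chain rule. It follows from the algebra property that, on such functions,
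$\Lambda$ is continuous from $H^{1+s}$ to $\mH^s$ for $s=0,1,\theta$. The cases
$s=0,1$ give the regularity in (i). By \eqref{Smooth}, the linear map
$g\mapsto\psi_t$ is bounded from $H^1$ to $H^{1+\theta}$, so the case $s=\theta$
gives (ii).

If $\tilde w$ is another locally bounded solution, \eqref{Bilinear} shows that for
some $C'<\infty$,
$$
\|w_t-\tilde w_t\|_0\leq C'\int_0^t(t-s)^{-\frac34}\|w_s-\tilde w_s\|_0\,\dif s,
\qquad t\leq T.
$$
Hence $w=\tilde w$ on successive intervals of any length $t_1$ with
$4C't_1^{1/4}<1$.

(Step 4). We prove (iii). The function $g$ in \eqref{CH} is positive with mean
one. Whatever $\varphi$ is, we therefore have $\|g\|_{L^1}=2\pi$ and
$|\hat g(j)|\leq1$. By the second bound in \eqref{Heat}, estimate \eqref{Key}
applies with $(r,b)=(1,\frac34)$ and $a=2\pi C_T$. Consequently,
\begin{align*}
\|\psi_T-1\|_1&\leq\|\e^{-TA}g-1\|_1+\sum_{n\geq1}\|\psi^{(n)}_T\|_1\\
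&\leq\Big(2\pi\sum_{j\neq0}(1+j^2)\e^{-2Tj^2}\Big)^{\frac12}+C_T\,\eta_{3/4}(T,M).
\end{align*}
The right-hand side does not depend on $\varphi$. It becomes arbitrarily small if
we first take $T$ large and then $M$ small. Since $\Lambda:H^1\to\mH$ is
continuous at the constant function $1$ and $\Lambda(1)=0$, this proves (iii).
\end{proof}

\end{document}
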